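\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PG}{PG}
\numberwithin{equation}{section}
\title{Fuglede's conjecture in $\F_2^8$ and $\F_{11}^3$\\
without computer calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ferguson and Iosevich recently showed that spectral sets and tiles
coincide in $\F_2^8$ and in $\F_{11}^3$. Their proof depends on
databases of Hadamard matrices and perfect codes and on several
exhaustive searches. We give a proof that can be checked by hand,
including the assertion that every tile of $\F_2^8$ has a subspace
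complement. Over $\F_2$ we reduce to sets of density one half and use a
fourth-moment count. Over $\F_{11}$ we count incidences between the
nonuniform directions of the two members of a spectral pair.
\end{abstract}

\section{Introduction}

This paper gives a shorter proof of the two most recent cases of
Fuglede's conjecture over prime fields. A nonempty set
$E\subseteq G=\F_p^d$ is a \emph{tile} if, for some $T$, each point of
$G$ is uniquely a sum $e+t$ with $e\in E$ and $t\in T$; this is written
$E\oplus T=G$. It is \emph{spectral} if, for some $\Lambda$, the
characters $x\mapsto e^{2\pi i\lambda\cdot x/p}$, $\lambda\in\Lambda$,
restrict to an orthogonal basis of $L^2(E)$. Then $(E,\Lambda)$ is a
\emph{spectral pair}, and so is $(\Lambda,E)$, since the character
matrix is square.

Fuglede \cite{Fuglede} conjectured the equivalence of the corresponding
properties in $\mathbb R^d$, and Tao \cite{Tao} refuted it by way of
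finite groups. Over prime fields the equivalence is true in dimension
two \cite{IMP}. It is false in dimension four for odd $p$ and in
dimension ten for $p=2$ \cite{Aten,FS}. Fallon, Mayeli, and Villano
\cite{FMV} established it in $\F_5^3$ and $\F_7^3$, and Kadowaki
\cite{Kadowaki} in $\F_2^7$, using the classification of Hadamard
matrices of order $32$. Ferguson and Iosevich \cite{FI} then obtained
the following results.

\begin{theorem}\label{main2}
A nonempty subset of $\F_2^8$ is spectral if and only if it is a tile,
and if and only if some linear subspace is a tiling complement of it.
\end{theorem}

\begin{theorem}\label{main11}
In $\F_{11}^3$ the nonempty spectral sets are precisely the tiles.
\end{theorem}

Their proof of Theorem~\ref{main2} scans $6{,}857{,}010$ Hadamard
matrices and $5983$ perfect codes. Their proof of Theorem~\ref{main11}
uses many planar enumerations and a search through $242{,}202{,}917$
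height functions. We know of no other proof of either theorem. The
argument below needs no computer and assumes no result of \cite{FI}. It
does use several ideas from \cite{FI} and \cite{Kadowaki}, which we
credit and prove where they occur. The partial results of \cite{FI} on
$\F_2^9$ are not treated here.

Besides textbook facts (quadratic Gauss sums and the theorems of
Cauchy--Davenport, B\'ezout, and Hasse), we quote four published results.

\begin{enumerate}
\item[(Q1)] \cite{KT} A nonzero Boolean function on $\F_2^j$ of degree
at most three and weight less than $7\cdot2^{j-5}$ is, in suitable
affine coordinates, either $x_1x_2x_3$, of weight $2^{j-3}$, or
$x_1(x_2x_3+x_4x_5)$, of weight $3\cdot2^{j-4}$.
\item[(Q2)] \cite{Pless}, \cite[Chapter 19]{MS} Up to order of
coordinates, a doubly even binary code of length $8$ lies in the
self-dual code $e_8$ of affine functions on $\F_2^3$, and one of length
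$16$ lies in $e_8\oplus e_8$ or $d_{16}^+$. The coordinates of
$d_{16}^+$ form eight pairs, and each word has the same sum on all
eight pairs.
\item[(Q3)] \cite{Aten} Every tile of $\F_p^3$ is spectral, and a
spectral set which is not a tile has $mp$ points, with $2\le m\le p-1$.
\item[(Q4)] \cite{SV}, \cite[Chapter 8]{HKT} An absolutely irreducible
plane curve of degree $j$ over $\F_p$, where $2\le j<p$, has at most
$j(j+p-1)/2$ points in $\PG(2,p)$.
\end{enumerate}

Sections~\ref{s:fourier} and~\ref{s:eight} prove Theorem~\ref{main2}.
The remaining sections, which are independent of these, prove
Theorem~\ref{main11} and compare the argument with that of \cite{FI}.

\section{Fourier transforms over $\F_2$ and the half-density lemma}
\label{s:fourier}

For $X\subseteq G=\F_2^d$ write $\chi_u(x)=(-1)^{u\cdot x}$ and
$W_X(u)=\sum_{x\in X}\chi_u(x)$. In a spectral pair, the transform of
each member vanishes at the nonzero differences of the other. In a
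tiling $E\oplus T=G$ we have $W_EW_T=0$ away from zero. Transforming
$1_X^2=1_X$ gives the identity used in \cite{FI} to find planes in a
Fourier support:
\begin{equation}\label{conv}
 \sum_{t\notin\{0,s\}}W_X(t)W_X(t+s)=(2^d-2|X|)\,W_X(s)\qquad(s\ne0).
\end{equation}

Call $E$ a \emph{graph} if it has a subspace tiling complement $K$, or
equivalently if an affine map sends it bijectively onto some $\F_2^j$.
A graph is spectral, with spectrum $K^\perp$. A set is a graph if its
image under an affine map that is injective on it is a graph.

We say that $X$ \emph{spans} if its affine hull is the whole space, and
is \emph{periodic} if $X+p=X$ for some $p\ne0$. The latter equation
holds exactly when $W_X$ vanishes on $\{u:u\cdot p=1\}$. A
\emph{section} of $X$ is its intersection with an affine hyperplane.
The \emph{code} of $X$ consists of the restrictions to $X$ of the affine
functions. A \emph{triangle} is a set of three nonzero vectors with sum
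zero.

The triangle-free case of the next lemma is proved in \cite{FI}, in all
dimensions, from a list of self-dual codes. In dimension six a moment
count is enough.

\begin{lemma}[The half-density lemma]\label{half}
Let $f=\frac14\sum_uk(u)\chi_u$ be a function $\F_2^6\to\{\pm1\}$, where
the $k(u)$ are integers and $k(0)=0$. Suppose that all $k(u)$ are even,
or that $\supp k$ contains no triangle. Then some $t$ has $u\cdot t=1$
for all $u\in\supp k$, so that $f(x+t)=-f(x)$ for all $x$.
\end{lemma}
\begin{proof}
Since $f^2=1$, we have $\sum k^2=16$ and $(k*k)(w)=0$ for $w\ne0$. If
$k$ is even, its support has one or four points. In the latter case the
vanishing of $k*k$ makes their sum zero, so three of them are
independent and $t$ exists.

Otherwise the set $O$ where $k$ is odd has $4g$ points, $1\le g\le4$.
Let $\mathcal C$ be the code with words $(u\cdot t)_{u\in O}$. The sum
of $k$ over $\{u\cdot t=1\}$ is $2f(0)-2f(t)$, a multiple of four.
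Applying this to $t$, $t'$, and $t+t'$ shows that $\mathcal C$ is
self-orthogonal. Thus $O$ has rank at most $2g$, and $g\ge2$. The points
of $O$ are distinct, so $\mathcal C^\perp$ has no word of weight two.
It contains $\mathcal C$ and the all-ones word, so $\mathcal C$ has no
word of weight $2$ or $4g-2$. Hence the integer
$J(t)=\frac14\sum_{u\in O}\chi_u(t)$ is never $\pm(g-1)$. Moreover $J$
is linear modulo two up to a constant, $J(0)=g$, and
\[
 \sum_tJ=\sum_tJ^3=0,\qquad \sum_tJ^2=16g,
\]
because $O$ contains neither zero nor a triangle.

Suppose $J$ never equals $-g$. If $g\le3$, its values lie in
$\{g,0,\pm1\}$, and $\sum(J^3-J)>0$, a contradiction. If $g=4$, let
$n_i$ count the solutions of $J=i$. Then $\sum(J^3-J)=0$ reads
$n_{-2}=10n_4+n_2$. If $J$ takes an odd value, it does so $32$ times,
and $\sum J^2\ge16+40+32>64$. If not, $\sum J=-16n_4\ne0$. Both are
impossible, so some $t$ has $u\cdot t=1$ on $O$.

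It remains to treat the points where $k$ is even and nonzero. If there
are any, then $k=\pm2$ at them, and there is one with $g=3$ or there are
two with $g=2$. A single such point $u$ has $u\cdot t=1$, since
otherwise $f(x)+f(x+t)=\pm\chi_u(x)$ would be odd. If there are two,
$u_1$ and $u_2$, then $O$ fills an affine hyperplane of its
four-dimensional span $W$. The equation $(k*k)(u_1+u_2)=0$ gives
$u_1+u_2\in O+O$. Also $u_1\notin W$, since $W\setminus O=O+O$ and there
is no triangle. We may therefore choose $t$ with $u_1\cdot t=1$ as well,
and then $u_2\cdot t=1$.
\end{proof}

\begin{lemma}\label{gaps}
Let $X\subseteq\F_2^j$.
\begin{enumerate}
\item The number $z(X)$ of vectors outside $X+X$ satisfies
\[
 6z(X)\le\frac14\Bigl(2^{-j}\sum_tW_X(t)^4-|X|^2\Bigr)
 -5\binom{|X|}2+6(2^j-1).
\]
\item If $X$ spans and $X+X$ misses an affine flat of codimension three,
then $X$ is the disjoint union of four nonempty sections.
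\end{enumerate}
\end{lemma}
\begin{proof}
Let $r(u)$ count the unordered pairs in $X$ with sum $u\ne0$. By
Parseval's identity the right side in (1) is
$\sum_{u\ne0}(r(u)-2)(r(u)-3)$. Each term is nonnegative, and equals six
when $r(u)=0$. For (2), factor out the direction space of the flat. The
image of $X$ in $\F_2^3$ misses a difference, so it has at most four
points. As it spans, it is an affine basis, and each of its points is
cut out by an affine function.
\end{proof}

\section{Fuglede's conjecture in $\F_2^8$}\label{s:eight}

\subsection{Spectral cardinalities}

\begin{lemma}[Kadowaki \cite{Kadowaki}]\label{power}
The size $n$ of a spectral subset of $\F_2^8$ is a power of two.
\end{lemma}
\begin{proof}
The matrix $(\chi_u(x))$ is the eighth tensor power of a matrix with
Smith form $\operatorname{diag}(1,2)$. Its Smith factors are therefore
$2^j$ with multiplicity $\binom8j$, and every $n\times n$ minor has
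$2$-adic valuation at least $\max(n-1,\,2n-10,\,3n-47,\,4n-140)$. Let
$2^v$ be the largest power of two dividing $n$. A spectral pair gives a
minor equal to $\pm n^{n/2}$, of valuation $vn/2$. For $v=0,\ldots,6$
this forces $n\le1,2,10,20,47,94,140$, respectively. Thus
$n<3\cdot2^v$, as is also clear for $v\ge7$.
\end{proof}

\subsection{Spectral sets are graphs}

\begin{proposition}\label{spectral}
Every spectral subset $E$ of $\F_2^d$, $d\le8$, is a graph.
\end{proposition}
\begin{proof}
Translate $E$ and a spectrum $\Lambda$ to contain zero. Pass to
$\langle E\rangle/(\langle E\rangle\cap\Lambda^\perp)$, into which $E$
injects. We may then assume that both sets span $\F_2^r$, with $r\le8$.
Put $n=|E|$. The words $(\lambda\cdot e)_{e\in E}$,
$0\ne\lambda\in\Lambda$, have weight $n/2$ and pairwise overlaps $n/4$.
If $8\mid n$, the code of $E$ is therefore doubly even and
$r+1\le n/2$. In any case $r\le n-1$. By Lemma~\ref{power},
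$2^{8-r}n\ge32$. Replace both sets by their products with $\F_2^{8-r}$;
a subspace complement of the product projects to one of $E$. Thus we may
assume that $r=8$ and $n\in\{32,64,128,256\}$.

A subspace $K\subseteq\supp W_\Lambda$ meets $E+E$ only in zero, and is
a complement of $E$ if $|K|=256/n$. For $n<256$ the support has a
nonzero point. For $n<128$, identity \eqref{conv} puts each of its
nonzero points in a plane contained in the support. This settles
$n\ge64$. Let $n=32$, and assume that
\begin{equation}\label{nocube}
 \text{$\supp W_\Lambda$ contains no three-dimensional subspace.}
\end{equation}

Both codes are doubly even, so $c=W_\Lambda/8$ and $\gamma=W_E/8$ are
integer valued. Parseval's identity gives $\sum_{s\ne0}c(s)^2=112$. Let
$L\subseteq\supp c$ be a plane. The image $\bar E$ of $E$ in
$G/L\cong\F_2^6$ has density one half, and
\[
 2\cdot1_{\bar E}-1=\frac14\sum_{0\ne u\in L^\perp}\gamma(u)\chi_u .
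\]
If Lemma~\ref{half} applies to this function, then $L+\langle t\rangle$
is a complement of $E$. We find such an $L$ in each of three cases.

\smallskip\noindent
\emph{Case 1: some plane $L=\{0,s_1,s_2,s_3\}\subseteq\supp c$ has
$\sum|c(s_i)|\ge5$.} The four cosets of $L^\perp$ contain
$8+2\sum_i\epsilon_ic(s_i)$ points of $\Lambda$, where the signs
$\epsilon_i$ have product one. One of these numbers is
$8\pm2\sum|c(s_i)|$, and the minus sign is impossible. So a translate of
$\Lambda$ has a subset $X\subseteq L^\perp$ with $|X|\ge18$. Since
$\gamma$ vanishes at the nonzero differences of $X$, a triangle in
$L^\perp\cap\supp\gamma$ would give four disjoint translates of $X$ in a
group of order $64$. Hence there is no triangle, and Lemma~\ref{half}
applies.

\smallskip
Assume from now on that Case 1 does not occur. Then $|c(s)|\le2$ for
$s\ne0$, and
\begin{equation}\label{two}
 |c(t)|+|c(t+s)|\le2\qquad\text{if }|c(s)|=2\text{ and }t\notin\{0,s\}.
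\end{equation}
Put $P=\gamma\bmod2$. Thus $P(u)$ is the parity of one quarter of the
weight of $(u\cdot e)_{e\in E}$. As in \cite{FI}, inclusion--exclusion
modulo eight shows that $P$ has degree at most three. It vanishes on
$\Lambda+\Lambda$. It suffices to prove that $P=0$ on $s^\perp$ for some
nonzero $s\in\supp c$, for then Lemma~\ref{half} applies to any plane
$L\subseteq\supp c$ through $s$.

\smallskip\noindent
\emph{Case 2: $|c(s)|\le1$ for all $s\ne0$.} Here
$2^{-8}\sum W_\Lambda^4=16(256+112)$, and Lemma~\ref{gaps}(1) gives
$6z(\Lambda)\le266$. So $P$ has weight at most $44$. If $P\ne0$, then by
(Q1) its support is a flat of codimension three, and $\Lambda$ splits
into four sections. Each section has at least $12$ points, so this is
impossible.

\smallskip\noindent
\emph{Case 3: $|c(s)|=2$ for some $s$.} After a translation,
$A=\Lambda\cap s^\perp$ has $24$ points and $B=\Lambda\setminus A$ has
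eight. We have
\[
 W_A(t)=4\bigl(c(t)+c(t+s)\bigr),\qquad W_B(t)=4\bigl(c(t)-c(t+s)\bigr).
\]
Regard $A$ as a subset of $s^\perp\cong\F_2^7$, with dual
$G/\langle s\rangle$. By \eqref{two}, $|W_A|\le8$ away from zero. Hence
$A$ spans $s^\perp$ and each of its sections has at least eight points.

Let $N$ be the subspace of $G/\langle s\rangle$ on which $|W_B|=8$. We
claim that $|N|\le8$. By \eqref{two}, the eight-point sections belonging
to distinct points with $|c|=2$ have symmetric difference of size $16$,
so they are disjoint. There are thus at most three such points besides
$s$. Every nonzero class $\{t,t+s\}\in N$ which contains none of them
lies in $\supp c$. If $\dim N\ge4$, some plane of $N$ avoids the at most
three exceptional classes, and its preimage violates \eqref{nocube}.

Parseval's identity for $B$ shows that $W_B/4$, and hence $W_A/4$, is
odd at exactly $64-4|N|$ classes. For $A$ it gives
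$\sum_{t\ne0}(W_A/4)^2=156$. As $|W_A/4|\le2$ away from zero,
\[
 \sum_{t\ne0}(W_A/4)^4=4\cdot156-3(64-4|N|)=432+12|N|.
\]
Lemma~\ref{gaps}(1) now yields $z(A)\le17+|N|\le25$. So if $P\ne0$ on
$s^\perp$, it has there one of the two forms in (Q1).

The form $x_1x_2x_3$ would split $A$ into four sections, which needs
$32$ points. Suppose $P=x_1(x_2x_3+x_4x_5)$. Split $A=A_0\cup A_1$
according to the value of $x_1$, numbered so that $|A_0|\ge12$. Then
$A_0$ spans its hyperplane; otherwise $A_1$ would split into two
sections and have at least $16$ points. For one $i\in\{0,1\}$ the set
$A_0+A_i$ lies in $\{x_1=1\}$, so $x_2x_3+x_4x_5$ vanishes on it. The
polar form of this quadratic then pairs $A_0+A_0$ trivially with
$A_i+A_i$. Hence $A_i+A_i$ lies in the radical of a form of rank four on
a six-dimensional space. That is impossible, since $|A_i|\ge8$. Thus
$P=0$ on $s^\perp$.
\end{proof}

\subsection{Tiles are graphs}

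The first reductions in the next proof are standard in the theory of
binary tilings; see \cite{CLVZ}. The case $|T|=8$ is a special case of
Kadowaki's universal spectrum \cite{Kadowaki}.

\begin{proposition}\label{tiles}
Every tile of $\F_2^d$, $d\le8$, is a graph.
\end{proposition}
\begin{proof}
Let $E\oplus T=G$ be a counterexample of least dimension. Then $E$
spans, since it tiles its affine hull. Neither $E$ nor $T$ is periodic,
since the tiling would descend to the quotient by a period, and a
subspace complement would lift. Hence both sizes are multiples of four.
If the sum $p$ of the points of $T$ were nonzero, then
$W_T(u)\equiv2\pmod4$ for $u\cdot p=1$, and $E$ would have period $p$.
So $T$, and likewise $E$, has sum zero. A four-point set with sum zero
is periodic, so both sizes are at least eight.

Suppose $|E|=8$. The affine dependencies of $E$ form an even code which
contains the all-ones word and no word of weight two. It is doubly even,
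so lies in $e_8$. Some bijection $E\to\F_2^3$ therefore respects all
dependencies and extends to an affine map. So $E$ is a graph.

Suppose $|T|=8$. The map $u\mapsto(u\cdot t)_{t\in T}$ sends $G$ to the
group of even words of length eight modulo the all-ones word, which has
order $64$. The eight words $e_1+e_i$, where the $e_i$ are the unit
words, have mutual distance two. Some translate of this family has a
preimage with at least $2^d/8=|E|$ points. At the nonzero differences of
the preimage $W_T\ne0$, and hence $W_E=0$. Thus $E$ is spectral, and
Proposition~\ref{spectral} applies.

There remains $d=8$, $|E|=|T|=16$. The function $q=W_T/4\bmod2$ is a
quadratic form, and $W_E$ vanishes where $q=1$.

\smallskip\noindent
\emph{Step 1: $q\ne0$.} Otherwise the code of $T$ is doubly even, and
(Q2) applies. If it lies in $d_{16}^+$, then $T$ is periodic. If it lies
in $e_8\oplus e_8$, then $T$ is the union of two three-dimensional flats
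$T_1,T_2$. Their direction spaces meet trivially, as $T$ is not
periodic. The complementary sets $E+T_1$ and $E+T_2$ are invariant under
both direction spaces. So $E+T_1$ is the preimage of two points of
$\F_2^2$, which is a hyperplane, and $E$ does not span.

\smallskip\noindent
\emph{Step 2: $E$ is a union of pairs in two directions.} Let the polar
form of $q$ have rank $2h$, and let $\kappa$ be the function with
transform $(-1)^q$. Then $|\kappa|=2^{-h}$ on a coset of a subspace $R$
of dimension $2h$, and $\kappa=0$ elsewhere. Since $1_E=1_E*\kappa$, the
set $e+\supp\kappa$ contains at least $2^h$ points of $E$ for each
$e\in E$. If $h=0$, then $E$ is periodic.

Let $h\ge1$. If $\supp\kappa\ne R$, each coset of
$\langle\supp\kappa\rangle$ that meets $E$ contains at least $2^{h+1}$
of its points, and $E$ has affine dimension at most $2h+2^{3-h}\le7$.
So $\supp\kappa=R$, and the corresponding bound is $2h+2^{4-h}-1$. This
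excludes $h=2,3$. If $h=4$, then $16\kappa=\pm(-1)^{q^*}$ for a
nondegenerate quadratic form $q^*$, and $16\kappa=1$ on $E+E$. Then
$q^*$ vanishes on $E+E$, and so on its span $G$, which is absurd.

Hence $h=1$, and $R$ has a basis $a,b$ such that $W_E(u)=0$ whenever
$u\cdot a=u\cdot b=1$. Equivalently,
\begin{equation}\label{pairs}
 1_E(x)+1_E(x+a+b)=1_E(x+a)+1_E(x+b)\qquad(x\in G).
\end{equation}
So $E$ is a disjoint union of eight pairs $\{y_i,y_i+g_i\}$, each of
\emph{type} $g_i\in\{a,b\}$; we count a full coset of $R$ as two pairs
of type $a$. Both types occur, since $E$ is not periodic, and each
occurs an even number of times, since $E$ has sum zero. The images of
the $y_i$ span $G/R\cong\F_2^6$. They therefore satisfy exactly one
affine dependency,
\[
 \sum_{i\in I}y_i=\delta\in R,\qquad |I|\in\{2,4,6,8\}.
\]

\noindent
\emph{Step 3: a bijection onto $\F_2^4$.} If $|I|$ is $4$ or $8$, an
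affine map $G/R\to\F_2^3$ sends the $y_i$ to distinct points. Adjoin a
linear form equal to one on $a$ and $b$. The resulting map is bijective
on $E$.

Otherwise we can arrange the indices in four couples, each of a single
type, so that $I$ is a union of couples. This is clear if $|I|=2$. If
$I$ omits just $j$ and $j'$, the $y_i$ have sum $y_j+y_{j'}\ne0$ in
$G/R$. Thus $W_E(u)\ne0$, and $W_T(u)=0$, for all $u\in R^\perp$ with
$u\cdot(y_j+y_{j'})=1$. The image of $T$ in $G/R$ is then invariant
under $y_j+y_{j'}$, so $T+T$ meets $y_j+y_{j'}+R$. If $g_j\ne g_{j'}$,
this whole coset would lie in $E+E$. Hence $g_j=g_{j'}$, as required.

Label the couples by $w\in\F_2^2$. We seek an affine map
$G\to\F_2^2\times R$ whose linear part sends $r\in R$ to $(0,r)$, and
which sends the two points $y_i$ of a couple $w$ of type $g$ to $(w,0)$
and $(w,\rho_w)$, with $\rho_w\in R\setminus\{0,g\}$. Such a map is
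bijective on $E$. It exists provided that $\sum_w\rho_w=\delta$, the sum
being over the couples in $I$.

If both types occur in $I$, this sum can take any value in $R$. If only
one occurs, say $a$, it can take either value in $\{b,a+b\}$, because
the number of couples is odd. This suffices for $|I|=2$. We are left
with six pairs of type $a$ and $\delta\in\{0,a\}$. For $u\cdot a=0$ and
$u\cdot b=1$ we then have $W_E(u)=2\sum_{i\in I}\chi_u(y_i)\ne0$, since
six signs with product one cannot cancel. So $W_T$ vanishes at these
$u$, and by the argument for \eqref{pairs}, $T$ is a union of pairs of
types $b$ and $a+b$. But $b\in E+E$, so only the second type occurs and
$T$ is periodic. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Graphs are spectral tiles. Propositions~\ref{spectral} and~\ref{tiles}
give the two converses.
\end{proof}

\section{The odd-prime case: reductions and direction lemmas}

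By (Q3), we must show that $\F_{11}^3$ contains no spectral pair $(E,A)$
of size $11m$ with $2\le m\le10$. Fix such a pair. Every statement below
remains true with $E$ and $A$ interchanged.

Directions and normals are points of $\PG(2,11)$, and $v^\perp$ is the
projective line orthogonal to $v$. The \emph{$v$-slices} of $A$ are its
intersections with the planes $v\cdot x=t$. Their sizes $n(t)$ form the
\emph{profile} at $v$. Put
\[
 k_A(v)=\frac1{22}\sum_t\bigl(n(t)-m\bigr)^2,\qquad
 U_A=\{v:k_A(v)=0\},\qquad V_A=\{v:k_A(v)>0\},
\]
\[
 u_A(v)=|U_A\cap v^\perp|,\qquad \nu_A(v)=|V_A\cap v^\perp|=12-u_A(v).
\]
The Fourier transform of $1_A$ vanishes exactly in the directions of
$U_A$, because $1+X+\cdots+X^{10}$ is irreducible. So every direction
determined by two points of $E$ belongs to $U_A$. In particular,
\emph{the $v$-slices of $E$ together determine at most $u_A(v)$
directions}, and $u_A(v)\ge1$.

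\subsection{Incidence counts}

\begin{lemma}[Fallon, Mayeli, and Villano \cite{FMV}]\label{basic}
No projective line lies in $U_A$. An affine plane contains at most $11$
points of $A$, and an affine line at most $\min(m,11-m)$.
\end{lemma}
\begin{proof}
If a line contains $a$ points of $A$, the twelve planes $\Pi$ through it
satisfy
\begin{equation}\label{pencil}
 \sum_\Pi\bigl(|A\cap\Pi|-m\bigr)=11a-m\ne0.
\end{equation}
This is the first assertion. Twelve coplanar points determine a whole
projective line of directions, which gives the second. Since $u_A\ge1$,
one term in \eqref{pencil} is zero. Hence $a\le m$ and
$11a-m\le11(11-m)$.
\end{proof}

Put $C=m(11-m)/2$ and $T=m(121-m)/2$, so that
\[
\begin{array}{c|rrrrr}
 m&2&3&4&5&6\\\hline
 C&9&12&14&15&15\\
 T&119&177&234&290&345
\end{array}
\]
Formulas \eqref{sums} and \eqref{quad} below are taken from \cite{FI}.
Formula \eqref{mix} is a form of the expander mixing lemma; see
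\cite{Haemers}.

\begin{lemma}\label{counts}
Let $X=|V_A|$, $Y=|V_E|$, $N=|U_A|=133-X$, and
$e=\sum_{v\in V_E}\nu_A(v)$. Then $k_E\le C$ and
\begin{gather}
 \sum_vk_E(v)=T,\qquad \sum_{v\perp d}k_E(v)=C\quad(d\in V_A),
 \label{sums}\\
 \sum_vk_E(v)\,\nu_A(v)=CX,\label{weighted}\\
 \sum_v(u_A(v)-\alpha)(u_A(v)-\beta)
 =N^2+(11-12\alpha-12\beta)N+133\alpha\beta,\label{quad}\\
 e\ge0.115\,XY-1.66\,(X+Y).\label{mix}
\end{gather}
\end{lemma}
\begin{proof}
The $v$-slices of $E$ contain $11\bigl(\binom m2+k_E(v)\bigr)$ pairs of
points. Each pair is counted for twelve normals. If $d\in V_A$, no pair
has direction $d$, so each is counted for exactly one $v\perp d$. This
gives \eqref{sums}, and summing over $d$ gives \eqref{weighted}. Every
$v$ is orthogonal to some $d\in V_A$, so $k_E\le C$. Next,
$\sum u_A=12N$ and $\sum u_A^2=N^2+11N$ give \eqref{quad}. Finally, the
incidence matrix of the plane multiplies the norm of a function of mean
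zero by $\sqrt{11}$. Hence
\[
 133e\ge12XY-\sqrt{11}\sqrt{X(133-Y)\cdot Y(133-X)} .
\]
Bound the geometric mean by the arithmetic mean, and use
$(12+\sqrt{11})/133>0.115$ and $\sqrt{11}/2<1.66$.
\end{proof}

\subsection{Small planar sets}

A \emph{cap} is a set with no three collinear points. Parts (2) and (3)
of the next lemma appear in \cite{FI}. We follow the proof of (2) given
there. Part (3) is checked there by computer; our proof uses R\'edei's
polynomial, in the manner of \cite{Szonyi}.

\begin{lemma}\label{planar}
In $\F_{11}^2$ the following hold.
\begin{enumerate}
\item Four noncollinear points determine at least four directions. A cap
of odd size $j\ge3$ determines at least $j$.
\item Five noncollinear points determining only four directions are
symmetric about one of the five.
\item Six noncollinear points determine at least six directions.
\end{enumerate}
\end{lemma}
\begin{proof}
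(1) A collinear triple and a further point give four directions. A
four-point cap with three directions would be a parallelogram with
parallel diagonals. A cap of odd size $j$ has at most $(j-1)/2$ pairs in
each direction.

(2) Ten pairs in four directions force a collinear triple $S$. The other
two points lie off its line, and both see $S$ in the same three
directions. Take coordinates in which $S$ is on the first axis and these
points are $(0,1)$ and $(q,r)$. Then $x\mapsto q+rx$ is a nontrivial
permutation of $S$. Its order divides $6$ and $110$, so $r=-1$. The set
is symmetric about $(q/2,0)\in S$.

(3) Suppose $x_1,\ldots,x_6$ determine at most five directions. For a
linear form $\ell$, put $R(y)=\prod_i(y-\ell(x_i))$, and let $h(\ell)$
be the sum of the finite residues of $(y^{11}-y)/R(y)$. Expansion at
infinity shows that $h(\ell)$ is the complete symmetric polynomial of
degree six in the $\ell(x_i)$. It vanishes when these values are
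distinct. So the binary sextic $h$ has seven projective zeros, and
$h=0$. Since $y^{11}-y=(y-a)^{11}-(y-a)$, the residue at a root $a$
equals that of $-(y-a)/R(y)$, and simple roots contribute nothing.
Translate the roots to $0,a,b$, in order of decreasing multiplicity.
Then $-h(\ell)$ has the following values:
\[
\begin{array}{c|c|c|c|c|c}
 (5,1)&(4,2)&(3,3)&(4,1,1)&(3,2,1)&(2,2,2)\\\hline
 \rule{0pt}{20pt}\dfrac{-1}{a^4}&\dfrac4{a^4}&\dfrac{-6}{a^4}&
 \dfrac{a^2+ab+b^2}{a^3b^3}&\dfrac{3b^2-ab-a^2}{a^3b^2(a-b)}&
 \dfrac{2(a^2-ab+b^2)}{a^2b^2(a-b)^2}
\end{array}
\]
None is zero, because $-3$ and $13$ are nonsquares modulo $11$. The
remaining multiplicity patterns account for at most three pairs, with
equality only for $(3,1,1,1)$. So the $15$ pairs form five collinear
triples. But each point lies on at most two triples, which allows only
four.
\end{proof}

\subsection{Profiles and moments}

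The \emph{degree} of a profile is that of the reduced polynomial which
represents it modulo $11$. The link between this degree and the number
of nonuniform directions is due to Kiss and Somlai \cite{KS}, and the
moment polynomials below are used throughout \cite{FI}. A profile of
degree zero is either uniform or has $m$ entries $11$ and all others
zero. In the second case we call its normal a \emph{layer normal}, and
the nonempty slices \emph{layers}; there $k=C$.

\begin{lemma}\label{profile}
Consider a profile of degree $\delta\ge1$.
\begin{enumerate}
\item If $\delta=1$, then $m\in\{5,6\}$ and $k=5$. If $m=2$, then
$\delta\ge4$.
\item If $\delta\le4$, then $k$ is a positive integer. If $\delta\le3$,
then $k\ge2$. If $\delta\le2$, then $k\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
A linear profile has the values $0,\ldots,10$ or $1,\ldots,11$. A
quadratic takes six values, five of them twice. Up to affine changes of
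argument and value, a cubic is the permutation $t^3$ or one of
$t^3\pm t$. The last two take seven values, with multiplicities
$(3,3,1,1,1,1,1)$ and $(3,2,2,1,1,1,1)$. In every case the sum of the
profile exceeds $22$. This proves (1).

If $\delta\le4$, then $\sum n(t)^2$ is divisible by $11$, and it has the
parity of $m$. So $k$ is an integer. Seven distinct values give
$22k\ge28$, which handles cubics. For a quadratic, the Gauss sum gives
\[
 11-\sqrt{11}\le\sum_t\Bigl(1-\cos\frac{2\pi(n(t)-m)}{11}\Bigr)
 \le\frac{2\pi^2}{121}\cdot22k,
\]
and therefore $k>2$.
\end{proof}

Let $s_A$ be the least $j\ge1$ for which the form
$M_j(d)=\sum_{a\in A}(d\cdot a)^j$ is not identically zero over
$\F_{11}$, and put $F_A=M_{s_A}$. A projective line on which $F_A$
vanishes identically is a \emph{component}. A line is \emph{full} (for
$A$) if the profiles of $A$ at all its points have degree zero.

\begin{lemma}\label{moments}
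Write $s=s_A$.
\begin{enumerate}
\item The profiles at the points of $v^\perp$ have degree at most
$\max(\nu_A(v)-2,0)$. If $v^\perp$ is not full, then $\nu_A(v)\ge3$;
moreover $\nu_A(v)\ge4$ if $m\ne5,6$, and $\nu_A(v)\ge6$ if $m=2$.
\item A full line consists of one layer normal and eleven points of
$U_A$. If $d$ is a layer normal of $A$ and $v\in V_E\cap d^\perp$, then
$v^\perp$ is full.
\item We have $s\le9$. Every polynomial of degree less than $s$ has sum
zero on $A$, and every profile has degree at most $10-s$.
\item The form $F_A$ vanishes on $U_A$. There are at most $s$
components, including all full lines. Every other line has $u_A\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $M_j(d)=\sum_tn(t)t^j$. For $1\le i\le10$, a profile has degree
at most $10-i$ exactly when these sums vanish for all $j<i$. In
particular, $M_1,\ldots,M_9$ vanish on $U_A$. On $v^\perp$, the form
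$M_j$ therefore vanishes identically for $j<\min(u_A(v),10)$. With
Lemma~\ref{profile} this proves (1).

Let $v^\perp$ be full and contain $c$ layer normals. Apply
\eqref{pencil} to a line of direction $v$ with $a\ge1$ points of $A$.
This gives $(c-1)(11-m)=11(a-1)$. As $0\le a-1<11-m$, we get $a=c=1$.
The second claim in (2) follows from $k_A(d)=C=\sum_{d'\perp v}k_A(d')$.
The equality $a=1$ also shows that $v^\perp$ is not full when $A$
determines $v$, and so $s\le9$. The remaining claims are immediate,
since multinomial coefficients of degree at most nine are nonzero in
$\F_{11}$.
\end{proof}

We shall often use \eqref{weighted} in the form
\begin{equation}\label{deficit}
 C|V_A|\ge rT-\sum_{v:\ \nu_A(v)<r}\bigl(r-\nu_A(v)\bigr)k_E(v).
\end{equation}
When $r\le12-s_A$, only components occur in the last sum.

\section{Collinear slices and parallel layers}

The first lemma adapts the multiplicity argument used in \cite{FI} at
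cardinality $44$.

\begin{lemma}\label{thin}
Suppose that $m=3$ and $s_A\le5$, or $m=4$ and $s_A\le7$, or $m=5$ and
$s_A\le8$. Then $u_A(v)\ge\min(m,4)$ for every $v$.
\end{lemma}
\begin{proof}
If this fails at $v$, every $v$-slice of $E$ with at least $\min(m,4)$
points is collinear. So all eleven slices are collinear $m$-point sets.
At least six of them if $m=3$, and at least four otherwise, share a
direction $d$. Let $B$ be their image in $\F_{11}^3/\langle d\rangle$.
By the plane bound, $B$ is not collinear. It determines at least six
directions if $m=3$, and at least four otherwise. Write $s=s_A$ and
\[
 F_A(yd+b)=G(b)\,y^{s-\mu}+\text{lower powers of }y,
\]
where $b$ ranges over a complement of $d$, and $G\ne0$ is a binary form
of degree $\mu$. Since $d\in U_A$, we have $\mu\ge1$.

By Cauchy--Davenport, two of the parallel slices give this polynomial in
$y$ at least $2m-1$ roots, which exceeds $s-1$. So $G$ vanishes on the
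directions of $B$. For $m=3$ this gives $\mu\ge6>s$. Otherwise
$\mu\ge4$, and $s-\mu<m$. Fix one of the parallel slices. Every point of
$E$ outside it supplies $m$ roots, and so lies in one of the at most
$\mu$ planes through the slice that correspond to zeros of $G$. Hence
$10m\le\mu(11-m)$. For $m=5$ this gives $\mu\ge9>s$.

For $m=4$ it gives $\mu\ge6$. At least five projective lines through $d$
have $G\ne0$, and each contains at most $s-\mu\le1$ further point of
$U_A$. The slices of $E$ belonging to such a line are collinear
four-point sets, of direction $d$ or that one further direction. If some
point of $E$ is on no four-point line of direction $d$, two of these
further directions generate $16$ coplanar points from it. Otherwise $E$
projects along $d$ to an eleven-point cap, and $G$ vanishes in eleven
directions. Both are impossible.
\end{proof}

\begin{proposition}\label{layers}
If $m\le6$, then $A$ has no layer normal, and hence no full line.
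\end{proposition}
\begin{proof}
Let $d$ be a layer normal, and put $s=s_A$. The coefficient of $y^j$ in
$F_A(b+yd)$ is a multiple of $\sum_{a}(d\cdot a)^j(b\cdot a)^{s-j}$. On
$A$ the function $d\cdot a$ takes only $m$ values, so for $j\ge m$ this
is a combination of moments of degree less than $s$, and is zero. Thus
\begin{equation}\label{few}
 u_A\le m-1\quad\text{on each line through $d$ that is not a component.}
\end{equation}
There are at least three such lines. For $m=6$, this already contradicts
Lemmas~\ref{basic} and~\ref{planar}(3). Let $m\le5$.

\smallskip\noindent
\emph{Step 1: $d^\perp$ is not full for $E$.} Otherwise it contains a
layer normal of $E$. Since $E$ does not determine $d$, in suitable
coordinates $d=(0,1,0)$ and
\[
 E=\{(x,f_z(x),z):x\in\F_{11},\ z\in Z\},\qquad |Z|=m.
\]
The projective line $z=0$ is full for $A$, by Lemma~\ref{moments}(2). So
\eqref{few} gives three values of $h$ for which the slices
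$\{(x+hz,f_z(x+hz),z):z\in Z\}$, $x\in\F_{11}$, together determine at
most $m-1$ directions.

For $m=2$, the slices for each $h$ are parallel pairs. For $m=3,4$ they
are collinear. For $m=5$, each is collinear or centrally symmetric; if a
symmetric slice occurs, then $Z$ is symmetric about its mean $z_0$, and
in every slice the points at three fixed levels $z_0,z_0\pm\alpha$ are
collinear. We therefore have $j\in\{2,3\}$ distinct levels $z_i$ and
constants $\lambda_i\ne0$ such that, for three values of $h$,
\[
 \sum_{i=1}^j\lambda_if_{z_i}(x+hz_i)
 \quad\text{is independent of $x$, and is zero if $j=3$.}
\]
Let $\delta$ be the largest degree of the reduced polynomials $f_{z_i}$,
and $c_i$ their coefficients of $x^\delta$. Suppose $\delta\ge2$. For
$l<j$, the coefficient of $x^{\delta-l}$ above is a polynomial in $h$ of
degree at most $l$ with three roots. Its top coefficient gives
$\sum_i\lambda_ic_iz_i^l=0$. By Vandermonde all $c_i$ vanish, which is
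absurd. So $\delta\le1$, and $E$ contains eleven collinear points, a
contradiction.

\smallskip\noindent
\emph{Step 2: $m\ne2$ and $s\le m+3$.} By Step 1, $V_E\cap d^\perp$ has
at least three points, and at least four if $m\le4$. Each gives a full
line through $d$, and each is a direction parallel to the layers which
they do not determine. By Lemma~\ref{planar}(1), no layer is a cap. This
excludes $m=2$.

Suppose $s\ge m+4$. A polynomial of degree $m-1$ isolates a layer, so
all polynomials of degree at most four have sum zero on it. The
quadratic functions on the layer then form a self-orthogonal code of
length eleven, of dimension at most five. So the layer lies on a conic.
As no six of its points are collinear, the conic is irreducible and the
layer is a cap, a contradiction.

\smallskip\noindent
\emph{Step 3: the count.} For $m=4$, Lemma~\ref{thin} now contradicts
\eqref{few}. For $m=3,5$ we use \eqref{deficit}. Steps 1 and 2 apply to
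every layer normal, and by \eqref{sums} the lines through any one of
them have total weight $\sum k_E=C$.

Let $m=5$, take $r=4$, and suppose there are $c$ layer normals. The full
lines contribute at most $3cC$ to the sum in \eqref{deficit}. There are
at least $3c$ of them, so the other components contribute at most
$(8-3c)C$. Hence $|V_A|\ge4T/C-8>69$, and $|U_A|\le63$. But counting on
the lines through $d$, with Lemma~\ref{thin}, gives
$|U_A|\ge3\cdot11+9\cdot4=69$.

Let $m=3$ and take $r=6$. There are at most six components, so $d$ is
the only layer normal. The full lines contribute at most $5C$, and the
other components at most $2\cdot2C$. Hence $|V_A|\ge6T/C-9>79$, and
$|U_A|\le53$. On the other hand, at most one line through $d$ has
$u_A=1$. Two such lines would partition $E$ into parallel triples in two
directions, and hence into planar sets of nine points, whereas
$9\nmid33$. So $|U_A|\ge4\cdot11+7\cdot2+1=59$.
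\end{proof}

For $m\le6$, every point of $V_A$ now has a profile of positive degree.
By Lemmas~\ref{profile} and~\ref{moments},
\begin{equation}\label{range}
 s_A,u_A\le6\quad(m=2),\qquad s_A,u_A\le8\quad(m=3,4),\qquad
 s_A,u_A\le9\quad(m=5,6).
\end{equation}

\begin{lemma}\label{curve}
If $m=2$ and $s_A\le5$, then $|U_A|\le37$. If $m=3$ and $s_A=6,7,8$,
then $|U_A|\le48,59,72$, respectively.
\end{lemma}
\begin{proof}
An irreducible factor of $F_A$ of degree $j\ge2$ has at most $j(j+10)/2$
rational zeros. This is (Q4) if the factor is absolutely irreducible;
otherwise its rational zeros lie on two conjugate curves, and there are
at most $j^2/4$. A linear factor vanishes at no more than six points of
$U_A$ if $m=2$, and eight if $m=3$. Add these bounds.
\end{proof}

\section{The exclusion of cardinality $22$}

\begin{proposition}\label{m2}
The case $m=2$ is impossible.
\end{proposition}
\begin{proof}
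Both sets are caps. By \eqref{range} and Lemma~\ref{planar}(1), a plane
contains at most six points of either.

\smallskip\noindent
\emph{Step 1: $s_A\ne6$.} Suppose $s_A=6$. Then $k_A$ is an integer. It
is at most four, and at most one unless some slice has five or more
points. If at most one normal had such a slice, \eqref{sums} would give
$|V_A|\ge116$. This is false, since one point of $E$ sees the others in
$21$ directions of $U_A$. So there are two planes $\Pi,\Pi'$, each
containing five or six points of $A$.

Let $\pi$ be an equation of $\Pi$, and $S=A\setminus\Pi$, so that $|S|$
is $16$ or $17$. Since the moments of degree at most five vanish, the
quadratic functions on $S$ are totally isotropic for the nondegenerate
form $\sum_{x\in S}\pi(x)g(x)h(x)$. They have dimension at most eight,
so two independent quadrics contain $S$. A line contains at most two
points of $S$, a plane at most six, and a twisted cubic at most twelve.
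The two quadrics therefore have no common factor, and they meet in a
reduced, absolutely irreducible quartic curve $\Gamma$. Its arithmetic
genus is one, so it has at most $18$ rational points.

The curve obtained from $\Pi'$ shares at least ten points with $\Gamma$,
and equals $\Gamma$ by B\'ezout's theorem. Thus $\Gamma$ contains all
points of $A$ except at most two on $\Pi\cap\Pi'$. This gives $20$
rational points, a contradiction.

\smallskip\noindent
\emph{Step 2: many lines have $u_A=1$.} Now $s_A,s_E\le5$, and
$|U_A|,|U_E|\le37$. Let $x_i$ count the normals with $u_A=i$. Then
$x_6\le5$. If $u_A(v)\le2$, no $v$-slice of $E$ has three points, so
$v\in U_E$. Hence $x_1+x_2\le37$. By \eqref{quad} with
$(\alpha,\beta)=(3,5)$ and $N\le37$,
\[
 219\le N^2-85N+1995\le8x_1+3x_2+3x_6\le5x_1+126.
\]
So $x_1\ge19$.

\smallskip\noindent
\emph{Step 3: few lines have $u_A=1$.} On such a line, the single point
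$d$ of $U_A$ is a \emph{matching direction}: $E$ consists of eleven
pairs parallel to $d$. The projection of $E$ along $d$ has eleven
points, no four collinear. Each direction accounts for at most ten of
their $55$ pairs, so at most six directions are undetermined. Thus $d$
lies on at most six lines with $u_A=1$.

The nonempty slices of $E$ parallel to two matching directions have four
or six points. Since $4\nmid22$, one has six, so the line joining the two
directions is a component, by Lemma~\ref{planar}(3). No third matching
direction lies on this line, for it would rule out four-point slices,
and $6\nmid22$. There are at most five components, and hence at most
three matching directions. So $x_1\le18$, contrary to Step 2.
\end{proof}

\section{The exclusion of cardinality $33$}

\begin{proposition}\label{m3}
The case $m=3$ is impossible.
\end{proposition}
\begin{proof}
If $s_A\le5$, then $3\le u_A\le5$ except on at most five components,
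where $3\le u_A\le8$. By \eqref{quad},
$189\le N^2-85N+1995\le5\cdot15$, which is false. If $s_A=8$, then
$k_A\ge3$ on $V_A$. So $|V_A|\le59$ and $|U_A|\ge74$, contrary to
Lemma~\ref{curve}. Hence $s_A,s_E\in\{6,7\}$. The same lemma gives
$|V_A|\ge85$ if $s_A=6$, and $|V_A|\ge74$ if $s_A=7$.

On $V_E$ we have $a\le k_E\le K$, where $(a,K)=(1,7)$ if $s_E=6$ and
$(a,K)=(2,4)$ if $s_E=7$. The lower bound is Lemma~\ref{profile}. For
the upper bound, a point of $V_E$ lies on a line $d^\perp$ with
$d\in V_A$, along which $k_E$ has sum $12$. There are $\nu_E(d)\ge4$
nonzero terms. By Lemmas~\ref{moments}(1) and~\ref{profile}, each is at
least $3$ if there are four, at least $2$ if there are five, and at
least $a$ if there are more.

Put $r=12-s_A$, and use the notation of Lemma~\ref{counts}. Then
$\nu_A\ge r$ except on at most $s_A$ components, where $\nu_A\ge4$.
Consequently
\begin{equation}\label{key}
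 12X-177r-a(e-rY)=\sum_{v\in V_E}(k_E(v)-a)(\nu_A(v)-r)
 \ge-s_A(r-4)(K-a).
\end{equation}
By symmetry there are three cases. In each we insert \eqref{mix} into
\eqref{key}.

If $s_A=s_E=6$, we may assume $Y\ge X\ge85$. Then
\[
 12X-990\ge e-6Y\ge Y(0.115X-7.66)-1.66X\ge0.115X^2-9.32X.
\]
But $0.115X^2-21.32X+990$ has negative discriminant.

If $s_A=s_E=7$, we may assume $Y\ge X\ge74$. Then
\[
 12X-871\ge2(e-5Y)\ge2Y(0.115X-6.66)-3.32X\ge0.23X^2-16.64X.
\]
But $0.23X^2-28.64X+871$ is positive at $74$ and increases thereafter.

If $s_A=6$ and $s_E=7$, then $X\ge85$ and $Y\ge74$, so
\[
 12X-1038\ge2(e-6Y)\ge148(0.115X-7.66)-3.32X=13.7X-1133.68.
\]
This forces $X<57$.
\end{proof}

\section{Excluding cardinalities $44$ and $55$}

\begin{proposition}\label{m45}
The cases $m=4$ and $m=5$ are impossible.
\end{proposition}
\begin{proof}
Suppose first that $s_A\le7$. By Lemma~\ref{thin}, $4\le u_A\le7$ except
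on at most seven components, where \eqref{range} applies. Thus
\eqref{quad} gives
\[
 64\le N^2-121N+3724\le\begin{cases}28,&m=4,\\70,&m=5.\end{cases}
\]
This excludes $m=4$. For $m=5$, inequality \eqref{deficit} with $r=5$
gives $X\ge5T/C-14>82$. Then $N\le50$, and the middle term is at least
$174$. So $s_A,s_E\ge8$, and all nonzero values of $k_A$ and $k_E$ are
at least three.

For $m=4$ we finish as in \cite{FI}. If $v\in V_E$, the $\nu_A(v)\ge4$
nonzero values of $k_A$ on $v^\perp$ have sum $14$. So $\nu_A(v)=4$, and
\eqref{weighted} reads $14X=936$, which has no integer solution.

For $m=5$, assume $X\le Y$, so that \eqref{mix} gives
$e\ge Y(0.115X-3.32)$. If $s_A=9$, then $k_A=5$ on $V_A$. Hence $X=58$
and $\nu_A=3$ on $V_E$, whereas the last inequality gives $e\ge3.35Y$.

Let $s_A=8$. Each point of $V_E$ lies on a line on which at least three
nonzero values of $k_E$ have sum $15$, so $k_E\le9$. Inequality
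\eqref{deficit} with $r=4$ gives $15X\ge1160-8\cdot9$. Hence $X\ge73$
and $e>5Y$. But $\nu_A\le15/3=5$ on $V_E$, so $e\le5Y$.
\end{proof}

\section{Fuglede's conjecture in $\F_{11}^3$}

\begin{proof}[Proof of Theorem~\ref{main11}]
By (Q3) and Propositions~\ref{m2}, \ref{m3}, and~\ref{m45}, only
$m\ge6$ remains. Every normal then has a slice of $E$ with at least six
points, and no six points of $E$ are collinear. So $u_A\ge6$ everywhere,
by Lemma~\ref{planar}(3). The twelve lines through a point of $V_A$ give
$|U_A|\ge72$, that is, $|V_A|\le61$.

If $m=6$, there are no full lines, so $\nu_A\ge3$ and \eqref{deficit}
gives $|V_A|\ge3T/C=69$. If $m\ge7$, then $\nu_A\ge4$ except on at most
nine full lines, and
\[
 |V_A|\ge4\cdot\frac{121-m}{11-m}-3\cdot9\ge87.
\]
In both cases we have a contradiction.
\end{proof}

\subsection{Comparison with the proof of Ferguson and Iosevich}

Over $\F_2$, the three cases in Proposition~\ref{spectral} replace the
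Hadamard matrices of orders $16$ and $32$. The quadratic form in
Proposition~\ref{tiles} replaces the perfect codes of length $15$.

Over $\F_{11}$, the proof in \cite{FI} determines the shape of a
hypothetical spectral set, one cardinality at a time. Here we mostly
estimate the sizes of $V_A$ and $V_E$, using \eqref{weighted} and
\eqref{mix}. This removes the enumerations of caps and quartic profiles
at cardinality $22$, the height search at $33$, and the classification
of layers at $44$ and $55$. The same count covers the cardinalities
$88$, $99$, and $110$, which were first excluded by Malikiosis
\cite{Malikiosis} through linear programming and blocking sets. Our
numerical inequalities are specific to the prime eleven, and we make no
claim for larger primes.

\end{document}
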